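\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black}

\newcommand{\fw}{\,\overrightarrow{C}\,}
\newcommand{\bw}{\,\overleftarrow{C}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Hamiltonian cycles in 1-tough $(P_4\cup P_1)$-free graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu, Wu, and Zhou (2026) showed that toughness 7 forces a Hamiltonian cycle in a $(P_4\cup P_1)$-free graph of order at least three, and Chen (2026) lowered the constant to the optimal value 1. We give a short, self-contained proof of the optimal statement by applying one inductive lemma on cographs to a longest cycle.

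\medskip
\noindent\textbf{Keywords:} Hamiltonian cycle; toughness; cograph; path rotation.

\noindent\textbf{AMS Subject Classification (2020):} 05C45.
\end{abstract}

\section{Introduction}

A cycle through all vertices of a graph is a Hamiltonian cycle, and a graph that has one is Hamiltonian. We say that $G$ is $H$-free when no induced subgraph of $G$ is a copy of $H$. Write $c(G)$ for the number of components of $G$. Following Chv\'atal~\cite{Chvatal1973}, we call $G$ \emph{$t$-tough} if
\[
|S|\ge t\,c(G-S)\qquad\text{whenever } S\subseteq V(G)\text{ and }c(G-S)\ge2.
\]

Being 1-tough is necessary for Hamiltonicity, and Chv\'atal conjectured that being $t_0$-tough is sufficient for some fixed $t_0$. Bauer, Broersma, and Veldman~\cite{BBV2000} ruled out every $t_0<9/4$. A proof of the conjecture has recently been announced~\cite{Announced2026}; it plays no part here.

When an induced subgraph is forbidden, the necessary condition can become sufficient. Jung~\cite{Jung1978} proved this for the $P_4$-free graphs, also called cographs, and Nikoghosyan~\cite{Nikoghosyan2013} conjectured it for the $(P_4\cup P_1)$-free graphs. Li, Broersma, and Zhang~\cite{LiBroersmaZhang2016} showed that it can hold for the $H$-free graphs only if $H$ is an induced subgraph of $P_4\cup P_1$.

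For $(P_4\cup P_1)$-free graphs, Shan~\cite{Shan2026} established that toughness 23 suffices, and Lu, Wu, and Zhou~\cite{LuWuZhou2026} reduced this to 7. Both proofs split the vertices by degree, cover the low-degree vertices by paths, and invoke a theorem on long cycles through prescribed edges. Chen~\cite{Chen2026} has since proved Nikoghosyan's conjecture in full. We know that manuscript only through the account in~\cite{ChenFanLiu2026}, so we cannot compare its argument with the one below or exclude an overlap, and we claim no priority for the statement.

Our proof uses no degree estimates and no earlier Hamiltonicity theorem. Take a longest cycle $C$, and let $X$ be the neighborhood of a component of $G-V(C)$. Deleting $X$ cuts $C$ into $|X|$ segments. If these lie in different components of $G-X$, then $G$ is not 1-tough. If two of them share a component, then that component is a connected cograph, and hence the join of two parts. We show that one of the parts can be added to $X$ and the argument repeated (Lemma~\ref{lem:main}).

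The tools are classical. The exchange at successors on a cycle is the one used by Chv\'atal and Erd\H{o}s~\cite{ChvatalErdos1972}, the path rotation is P\'osa's~\cite{Posa1976}, and the repeated enlargement of $X$ is in the spirit of Woodall's Hopping Lemma~\cite{Woodall1973}. They yield the following theorem, which contains the main theorem of~\cite{LuWuZhou2026} because a 7-tough graph is 1-tough.

\begin{theorem}\label{thm:main}
If $G$ is a 1-tough $(P_4\cup P_1)$-free graph with at least three vertices, then $G$ is Hamiltonian.
\end{theorem}

Section~2 fixes notation and recalls the join decomposition of cographs. We prove the inductive lemma in Section~3 and deduce Theorem~\ref{thm:main} in Section~4.

\section{Preliminaries}

We consider only finite simple graphs. Each cycle $C$ is given an orientation, and $v^+$ and $v^-$ denote the successor and the predecessor of $v\in V(C)$. We write $u\fw v$ for the path from $u$ to $v$ along $C$ that follows the orientation, and $u\bw v$ for the one that runs against it. A path \emph{covers} $C$ if it contains every vertex of $C$; it may contain other vertices as well.

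The only property of cographs that we need is due to Seinsche. We include the standard proof.

\begin{lemma}[Seinsche~\cite{Seinsche1974}]\label{lem:join}
If $K$ is a connected $P_4$-free graph with at least two vertices, then $V(K)$ has a partition into nonempty sets $A$ and $B$ such that every vertex of $A$ is adjacent to every vertex of $B$.
\end{lemma}

\begin{proof}
This is clear if $K$ is complete. Otherwise let $A$ be a minimal set such that $K-A$ is disconnected, and put $B=V(K)\setminus A$. By minimality, each $a\in A$ has a neighbor in every component of $K-A$. If $a$ also had a nonneighbor in one of them, that component would contain an edge $pq$ with $a$ adjacent to $p$ but not to $q$. For a neighbor $r$ of $a$ in another component, $rapq$ would then be an induced $P_4$.
\end{proof}

\section{A structural lemma}

\begin{lemma}\label{lem:main}
Let $C$ be a cycle in a graph $F$, and let $X$ be a nonempty subset of $V(C)$ such that $F-X$ is $P_4$-free. Suppose that no path of $F$ covering $C$ has both ends in $X$. Then there is a set $S$ with
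\[
X\subseteq S\subseteq V(C)\qquad\text{and}\qquad c(F-S)\ge|S|.
\]
\end{lemma}

\begin{proof}
We use induction on $|V(C)\setminus X|$. Deleting an edge that meets $X$ and is not an edge of $C$ preserves the hypotheses, and it does not change $F-S$ for any $S\supseteq X$. We may therefore assume that
\begin{equation}\label{eq:two}
\text{every vertex of $X$ has degree two in $F$.}
\end{equation}

No two vertices of $X$ are consecutive on $C$, since removing the edge between them from $C$ would leave a covering path with both ends in $X$. In particular, the case $X=V(C)$ does not occur. Thus $C-X$ consists of $|X|$ paths, which we call \emph{segments} and orient as in $C$. If they lie in distinct components of $F-X$, take $S=X$. Otherwise some component $K$ of $F-X$ contains at least two segments. Let $V(K)=A\cup B$ be a partition given by Lemma~\ref{lem:join}.

\medskip
\noindent\textbf{Claim 1.} \emph{The parts can be named so that $B\subseteq V(C)$ and every segment in $K$ has its first and last vertices in $A$.}

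\smallskip
For distinct $x,y\in X$, the vertices $x^+$ and $y^+$ are not adjacent and have no common neighbor $w$ outside $C$. Otherwise one of the paths
\[
x\bw y^+\,x^+\fw y,\qquad x\bw y^+\,w\,x^+\fw y
\]
would cover $C$ and have both ends in $X$. Hence the first vertices of the segments in $K$ all lie in one part, say $A$. There are at least two of them and each vertex of $B$ is adjacent to them all, so $B\subseteq V(C)$.

By reversing the orientation, we see that the last vertices of the segments in $K$ also all lie in one part. Suppose that this part is $B$. Let $x^+\fw y^-$ be a segment in $K$, where $x,y\in X$; here $x\ne y$ because $|X|\ge2$. A second segment in $K$ starts in $A$ and ends in $B$, so it has an edge $uu^+$ with $u\in A$ and $u^+\in B$. As $x^+\in A$ and $y^-\in B$, we can insert the first segment between $u$ and $u^+$. The resulting path
\[
y\fw u\,y^-\bw x^+\,u^+\fw x
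\]
covers $C$ and has both ends in $X$, a contradiction. This proves Claim~1.

\medskip
\noindent\textbf{Claim 2.} \emph{No path of $F$ covering $C$ has both ends in $X\cup B$.}

\smallskip
Suppose otherwise, and choose such a path $P$ with as many ends in $X$ as possible. By hypothesis, $P$ has an end $b\in B$. Let $z$ be its other end.

Since $K$ contains two segments, at least four edges join $K$ to $X$. Every vertex of $X\setminus\{z\}$ is an interior vertex of $P$, so by~\eqref{eq:two} the path $P$ omits at most one edge incident with $X$. It therefore uses at least three edges between $K$ and $X$. Consequently $P$, traversed from $b$, leaves $K$ and later re-enters it along an edge $xa$ with $x\in X$ and $a\in V(K)$.

By~\eqref{eq:two}, the vertex $a$ is the first or last vertex of a segment. Thus $a\in A$ by Claim~1, and $ba$ is an edge. Replacing $xa$ by $ba$ turns
\[
P=b\cdots x\,a\cdots z\qquad\text{into}\qquad x\cdots b\,a\cdots z.
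\]
The new path covers $C$, has both ends in $X\cup B$, and has more ends in $X$ than $P$. This contradiction proves Claim~2.

\medskip
We now have $X\subsetneq X\cup B\subseteq V(C)$, and $F-(X\cup B)$ is $P_4$-free. By Claim~2, the induction hypothesis applies to $X\cup B$ and gives the required set $S$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A 1-tough graph with at least three vertices is 2-connected, so $G$ has a cycle. Let $C$ be a longest one, and suppose that $G-V(C)$ has a component $D$. Let $X$ be the set of vertices of $C$ with a neighbor in $D$, and put $F=G-V(D)$. The set $X$ is nonempty because $G$ is connected.

No edge joins $D$ to $F-X$. An induced $P_4$ in $F-X$ would therefore form an induced $P_4\cup P_1$ with any vertex of $D$, so $F-X$ is $P_4$-free. Moreover, no path of $F$ covering $C$ has both ends in $X$, since joining its ends through $D$ would give a cycle longer than $C$.

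By Lemma~\ref{lem:main}, there is a set $S$ with $X\subseteq S\subseteq V(C)$ and $c(F-S)\ge|S|$. As $S$ contains $X$, the components of $G-S$ are $D$ and those of $F-S$. Hence
\[
c(G-S)\ge|S|+1\ge2,
\]
which is impossible in a 1-tough graph. Thus $C$ is a Hamiltonian cycle.
\end{proof}

\begin{remark}
Toughness is used only to find a first cycle and to reach the final contradiction. The forbidden subgraph is used only to show that $F-X$ is a cograph. The proof therefore shows that, in any 1-tough graph, every component $D$ left by deleting a longest cycle is disjoint from, and has no neighbor on, some induced $P_4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBV2000}
D. Bauer, H.J. Broersma, H.J. Veldman, Not every 2-tough graph is Hamiltonian, Discrete Appl. Math. 99 (2000) 317--321.

\bibitem{Chen2026}
Chen, Hamilton cycles in 1-tough graphs with no induced $P_4\cup P_1$, GitHub, 2026 (as cited in~\cite{ChenFanLiu2026}).

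\bibitem{ChenFanLiu2026}
X. Chen, A. Fan, R. Liu, A proof of the Ota--Sanka conjecture on Hamilton cycles, arXiv:2612.05315, 2026.

\bibitem{Chvatal1973}
V. Chv\'atal, Tough graphs and Hamiltonian circuits, Discrete Math. 5 (1973) 215--228.

\bibitem{ChvatalErdos1972}
V. Chv\'atal, P. Erd\H{o}s, A note on Hamiltonian circuits, Discrete Math. 2 (1972) 111--113.

\bibitem{Jung1978}
H.A. Jung, On a class of posets and the corresponding comparability graphs, J. Combin. Theory Ser. B 24 (1978) 125--133.

\bibitem{LiBroersmaZhang2016}
B. Li, H.J. Broersma, S. Zhang, Forbidden subgraphs for Hamiltonicity of 1-tough graphs, Discuss. Math. Graph Theory 36 (2016) 915--929.

\bibitem{LuWuZhou2026}
Y. Lu, Q. Wu, Q. Zhou, Hamiltonian cycles in 7-tough $(P_4\cup P_1)$-free graphs, arXiv:2607.19862, 2026.

\bibitem{Nikoghosyan2013}
Zh.G. Nikoghosyan, Disconnected forbidden subgraphs, toughness and Hamilton cycles, ISRN Combinatorics 2013, Article ID 673971.

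\bibitem{Posa1976}
L. P\'osa, Hamiltonian circuits in random graphs, Discrete Math. 14 (1976) 359--364.

\bibitem{Seinsche1974}
D. Seinsche, On a property of the class of $n$-colorable graphs, J. Combin. Theory Ser. B 16 (1974) 191--193.

\bibitem{Shan2026}
S. Shan, Hamiltonian cycles in tough $(P_4\cup P_1)$-free graphs, J. Graph Theory (2026); arXiv:2504.08936.

\bibitem{Woodall1973}
D.R. Woodall, The binding number of a graph and its Anderson number, J. Combin. Theory Ser. B 15 (1973) 225--255.

\bibitem{Announced2026}
A proof of Chv\'atal's toughness conjecture and cycles of consecutive lengths, preprint, arXiv:2612.22466, 2026.

\end{thebibliography}

\end{document}
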